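\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NC}{NC}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}
\title{Skylines, Troupes, and the Scaling Limit of Stack-Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a large random permutation after $t$ iterations of West's stack-sorting map, on every time scale. Our tool is a growth process, called the \emph{skyline}, from which all iterates of the map can be read at once. When $t=\lfloor\tau n\rfloor$, we prove that the plot of the permutation converges, uniformly in $\tau$, to a continuous path of random permutons. For each $\tau>0$, the limit is supported on finitely many line segments, and the number of descents converges without any rescaling. The same limit governs the random decreasing trees of every troupe. When $t=o(n)$, we prove that the number of descents is asymptotically normal, with mean and variance of order $n/t$. The case $t=1$ settles a conjecture of Defant.
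\end{abstract}

\maketitle

\section{Introduction}

West's \dfn{stack-sorting map} $s$ \cite{West}, a deterministic version of a procedure of Knuth \cite{Knuth}, fixes the empty permutation and acts on a permutation with largest entry $m$ by the rule $s(LmR)=s(L)s(R)m$. After $n-1$ passes, every permutation in $S_n$ has become increasing. What does a typical permutation look like along the way?

Information has been available at the two ends of this process. For a single pass, Defant \cite{Troupes} used a connection between cumulants and families of trees called \emph{troupes}. He showed that if $\sigma\in S_n$ is uniformly random, then the number of descents of $s(\sigma)$ has mean $(3-e)n+O(1)$ and variance asymptotic to $(2+2e-e^2)n$. He conjectured that this number is asymptotically normal \cite[Conjecture~7.11]{Troupes}. At the other end, West conjectured that the average number of passes needed to sort, divided by $n$, converges. Defant \cite{Monotonicity} gave asymptotic bounds of about $0.624$ and $0.873$, and Zhang \cite{Zhang2} recently proved that the limit exists. We know of no description of what happens in between. The purpose of this article is to give one.

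\medskip

The answer comes from a simple growth process. Drop independent uniform points $X_1,X_2,\ldots$ into $(0,1)$. Each arriving point looks to its right and raises by $1$ every bar that is strictly taller than all bars in between. It then becomes a bar of height $1$. We will prove that, almost surely, the height of the bar at $X_k$ after $m$ steps is asymptotic to $\ell_km$, where the rates $\ell_k$ are positive and tend to $0$. In particular,
\[N(\tau)=\#\{k:\ell_k>\tau\}\]
is finite for every $\tau>0$. For $\tau>0$ and $(x,u)\in(0,1)\times(0,1]$, let
\[\theta_\tau(x,u)=\min\left(\{X_k: X_k>x\text{ and }u\ell_k>\tau\}\cup\{1\}\right).\]
Order the points $(x,u)$ by increasing $\theta_\tau$, breaking ties by decreasing $u$. Let $\Phi_\tau(x,u)$ be the area of the set of points that precede $(x,u)$, and put $\Phi_0(x,u)=x$. Finally, let $\mu_\tau$ be the image of Lebesgue measure under the map
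\[(x,u)\mapsto(\Phi_\tau(x,u),1-u).\]

Let $\sigma_n$ be the permutation obtained by writing $n+1-i$ at $X_i$ for $1\le i\le n$ and reading from left to right. It is uniformly distributed in $S_n$. We write $\mu[\pi]$ for the permuton of a permutation $\pi$, which is its plot scaled to the unit square.

\begin{theorem}[Scaling Limit]\label{ThmA}
Almost surely, the path $\tau\mapsto\mu_\tau$ is continuous, and
\[\sup_{0\le\tau\le1}\dist\left(\mu[s^{\lfloor\tau n\rfloor}(\sigma_n)],\,\mu_\tau\right)\longrightarrow0.\]
For $\tau>0$, the support of $\mu_\tau$ consists of $N(\tau)+1$ increasing concave polygonal arcs placed side by side. Each arc starts on the bottom edge of the square. The last arc has height $1$, and the others have the heights $1-\tau/\ell_k$ with $\ell_k>\tau$. Moreover, if $t/n\to\tau>0$, then almost surely $\des(s^t(\sigma_n))=N(\tau)$ for all large $n$.
\end{theorem}

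Thus the plot is a row of sawteeth that sink at constant speeds. We also determine where individual entries go (Theorem~\ref{ThmFollow}). The path reaches the diagonal at time $\max_k\ell_k$, so Theorem~\ref{ThmA} recovers Zhang's theorem, with limit $\E(\max_k\ell_k)$. We will see that every $\ell_k$ has the form $X_k$ or $X_k-X_j$. Hence this time has no atoms, and the limiting path is random. By contrast, the limits for bubble sort (due to DiFranco and Defant; see \cite{Demazure}), for runsort \cite{Runsort}, and for random sorting networks \cite{Dauvergne} are deterministic.

\medskip

The constants that Defant found for a single pass depend on the troupe from which the input is drawn. Our second theorem shows that this dependence disappears at linear times. Troupes are defined in Section~\ref{SecTroupes}.

\begin{theorem}[Universality]\label{ThmB}
Let ${\bf T}$ be a troupe that contains a nonempty tree. As $n$ ranges over the sizes of trees in ${\bf T}$, let $\pi_n$ be the in-order reading of a uniformly random decreasing tree with labels $1,\ldots,n$ and skeleton in ${\bf T}$. Then the path $\tau\mapsto\mu[s^{\lfloor\tau n\rfloor}(\pi_n)]$ converges in distribution to $\tau\mapsto\mu_\tau$ in the Skorokhod topology. If $t/n\to\tau>0$, then $\des(s^t(\pi_n))$ converges in distribution to $N(\tau)$.
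\end{theorem}

For example, this applies to alternating permutations of odd length and to permutations whose descents are all peaks.

When $t=o(n)$, Theorem~\ref{ThmA} says that the plot still fills the square uniformly. The progress of the sorting is then visible in the descents.

\begin{theorem}[Central Limit Theorem]\label{ThmC}
There are positive constants $\delta_t$ and $v_t$, for $t\ge1$, with the following property. Let $t=t(n)\ge1$ satisfy $t/n\to0$, and let $Y_n=\des(s^t(\sigma_n))$. Then $\E(Y_n)\sim\delta_tn$, $\Var(Y_n)\sim v_tn$, and
\[\frac{Y_n-\E(Y_n)}{\sqrt{v_tn}}\]
converges in distribution to a standard normal variable. Furthermore,
\[\lim_{t\to\infty}t\delta_t=\lim_{\tau\to0}\tau\,\E(N(\tau))\qquad\text{and}\qquad\lim_{t\to\infty}tv_t=\lim_{\tau\to0}\tau\Var(N(\tau)),\]
and these limits exist and lie in $(0,\infty)$.
\end{theorem}

Taking $t=1$ and using Defant's formulas for the mean and variance proves his conjecture. The hypothesis $t=o(n)$ cannot be relaxed, since the limit at linear times is integer-valued.

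\medskip

The closest earlier work is \cite{Monotonicity,Zhang1,Zhang2}. Those articles follow one very small entry appended to the end of a permutation, and Zhang records its motion in a tableau that gains one cell when a new smallest entry is inserted. Our probes come from this idea. The skyline follows probes in all gaps simultaneously, which is what allows it to determine $s^t(\pi)$ itself. The shields in Section~\ref{SecDescents}, and the ballot estimate for a single shield, are Defant's \emph{quarantine} condition and estimate from \cite[Section~2.3]{Monotonicity}.

\subsection{Outline}
Section~\ref{SecSkyline} expresses $s^t(\pi)$ in terms of the skyline. Section~\ref{SecRandom} constructs the rates $\ell_k$. Sections~\ref{SecLimit}, \ref{SecTroupes}, and \ref{SecDescents} prove Theorems~\ref{ThmA}, \ref{ThmB}, and \ref{ThmC}, respectively. Section~\ref{SecConclusion} collects open problems.

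\subsection{Notation and Terminology}
\begin{itemize}
\item A \dfn{permutation} is a word with distinct real entries. A \dfn{factor} is a consecutive subword. We write $\des(\pi)$ for the number of indices $p$ with $\pi_p>\pi_{p+1}$.
\item A \dfn{permuton} is a probability measure on $[0,1]^2$ with uniform marginals \cite{Permutons}. For $\pi\in S_n$, the permuton $\mu[\pi]$ has density $n$ on each square $[\frac{p-1}n,\frac pn]\times[\frac{\pi_p-1}n,\frac{\pi_p}n]$.
\item We let $\dist(\mu,\nu)$ be the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over all $1$-Lipschitz functions $f$. This metric induces the weak topology.
\item The \dfn{discrepancy} of the first $m$ terms of a sequence $x_1,x_2,\ldots$ in $(0,1)$ is
\[\Delta_m=\sup_I\left|\tfrac1m\#\{i\le m:x_i\in I\}-|I|\right|,\]
where $I$ ranges over the subintervals of $[0,1]$.
\item We write $\|Y\|_k=\E(|Y|^k)^{1/k}$. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on $t$ or $n$.
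\end{itemize}

\section{Skylines}\label{SecSkyline}

\subsection{The Growth Rule}
Let $x_1,x_2,\ldots$ be a finite or infinite sequence of distinct points of $(0,1)$. Just before step $i$, there are bars at $x_1,\ldots,x_{i-1}$. The point $x_i$ \dfn{sees} bar $k$ if $x_i<x_k$ and bar $k$ is strictly taller than every bar between $x_i$ and $x_k$. In step $i$, all bars seen by $x_i$ are raised by $1$ simultaneously, and bar $i$ is placed at $x_i$ with height $1$. Let $h_k(m)$ be the height of bar $k$ after step $m$. We call this process the \dfn{skyline} of the sequence. It depends only on the relative order of the points.

The skyline of a permutation $\pi$ of length $n$ is obtained by letting $x_i$ be the position of the $i$th largest entry of $\pi$, divided by $n+1$. We identify each entry with its point and its bar.

Fix $t\ge1$. The \dfn{destination} $\theta(i)$ is the location of the first bar to the right of $x_i$ that has height at least $t$ just before step $i$. If there is no such bar, then $\theta(i)=1$. The entries with a given destination form its \dfn{batch}, and the batch of $1$ is the \dfn{final batch}.

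\begin{theorem}[Skyline Formula]\label{ThmSkyline}
The permutation $s^t(\pi)$ is obtained by listing the batches from left to right, each in increasing order.
\end{theorem}

\begin{example}
Let $\pi=342651$. The entries $4$, $3$, and $2$ raise the bar of the entry $6$ to the heights $2$, $3$, and $4$, in turn. The entry $3$ also raises the bar of the entry $4$ to height $2$. The batches for $t=1,2,3$ give $s(\pi)=3\,|\,24\,|\,156$, $s^2(\pi)=23\,|\,1456$, and $s^3(\pi)=2\,|\,13456$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{ThmSkyline}]
We use the following consequence of the recursion for $s$ \cite[Lemma~4.2.2]{West}.
\begin{itemize}
\item[($*$)] If $a>b$, then $a$ precedes $b$ in $s(w)$ if and only if $a$ precedes $b$ in $w$ and some entry greater than $a$ lies between them.
\end{itemize}
Let $w=w_1\cdots w_m$ be a permutation, and number its gaps $0,\ldots,m$. A \dfn{probe} is an additional entry smaller than all entries of $w$. By ($*$), inserting probes does not affect how $s$ reorders the entries of $w$. Moreover, a probe in gap $g$ of $w$ moves to gap $\varphi(g)$ of $s(w)$, where $\varphi(g)$ is the number of entries of $w_1\cdots w_g$ that are not right-to-left maxima of $w_1\cdots w_g$. The function $\varphi$ is weakly increasing, and $\varphi(g)<g$ for $g>0$. Therefore, two probes that start in gaps $g\le g'$ eventually share a gap, and they share one from then on. Let $\lambda(g,g')$ be the number of passes until this happens, and put $H_p=\lambda(p-1,p)$. By monotonicity,
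\[\lambda(g,g')=\max_{g<p\le g'}H_p,\]
where the empty maximum is $0$. We regard $H_p$ as a number attached to the entry $w_p$.

Form $w^+$ by inserting a new smallest entry $z$ into gap $g$, and consider a probe smaller than $z$. If this probe starts to the left of $z$, it stays there. If it starts to the right of $z$, in gap $g'$ of $w$, then ($*$) shows that
\begin{equation}\label{EqProbe}
z\text{ precedes the probe after $r$ passes}\iff r\le\lambda(g,g').
\end{equation}
Two such probes share a gap of $s^r(w^+)$ exactly when they share a gap of $s^r(w)$ and lie on the same side of $z$. Hence, in $w^+$, the number attached to $z$ is $1$, and the number attached to $w_p$ is still $H_p$ if $p\le g$. Now let $p>g$, and put $A=\lambda(g,p-1)$. By \eqref{EqProbe}, the two probes adjacent to $w_p$ lie on opposite sides of $z$ exactly when $A<r\le\max\{A,H_p\}$. The number attached to $w_p$ therefore increases by $1$ if $H_p>A$ and is unchanged otherwise. This is the growth rule. By induction, the numbers $H_p$ are the heights in the skyline of $w$.

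Finally, let $i<j$. Apply \eqref{EqProbe} with $w$ formed by the $i-1$ largest entries of $\pi$, with $z$ the $i$th largest entry, and with the $j$th largest entry as the probe. We find that the $i$th largest entry precedes the $j$th largest in $s^t(\pi)$ if and only if $\theta(i)<x_j$. If $\theta(i)<x_j$, then $\theta(i)<\theta(j)$. If $\theta(i)>x_j$, then $\theta(j)\le\theta(i)$ because heights never decrease. So the larger of two entries comes first exactly when its destination is strictly smaller.
\end{proof}

\subsection{Views and Tall Bars}
At any moment, the \dfn{blocker} of bar $k$ is the nearest bar on its left that is at least as tall. The \dfn{view} of bar $k$ is the open interval from its blocker to $x_k$, or from $0$ to $x_k$ if there is no blocker. A new point raises bar $k$ exactly when it lands in this view. Let $b_k$ be the length of the view just after step $k$. This is the distance from $x_k$ to the nearest earlier point on its left, or to $0$. We say bar $k$ \dfn{overtakes} bar $j$ when $x_j$ enters its view.

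\begin{lemma}\label{LemView}
Views never shrink. Consequently, if $V_m$ is the view of bar $k$ after step $m$, then for $k\le m_0<m$, we have
\begin{equation}\label{EqView}
1+\#\{m_0<i\le m:x_i\in V_{m_0}\}\le h_k(m)\le1+\#\{i\le m:x_i\in V_{m-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
If bar $j$ lies in the view of bar $k$, then it is shorter than bar $k$, and its view is contained in that of bar $k$. Every point that raises bar $j$ therefore raises bar $k$. A new point in the view of bar $k$ receives height $1$ and raises bar $k$ to height at least $2$. So all bars in the view remain shorter than bar $k$.
\end{proof}

Given a permutation $\pi$ and $t\ge1$, call a bar \dfn{tall} if its final height exceeds $t$. Every entry in the batch of a bar sees that bar, and an entry that raises a bar from $t$ to $t+1$ belongs to its batch. Thus, a bar has a nonempty batch if and only if it is tall, and the largest entry of that batch is the one that raises the bar to height $t+1$.

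Let $\xi_p(\pi)=1$ if the bar in position $p$ is tall and its batch begins a maximal ascending run of $s^t(\pi)$. Otherwise, let $\xi_p(\pi)=0$. Since points only look to the right, $\xi_p(\pi)$ depends only on $\pi_1\cdots\pi_p$. Put $G_t(\pi)=\sum_p\xi_p(\pi)$. By Theorem~\ref{ThmSkyline}, this counts all ascending runs of $s^t(\pi)$ except possibly one that begins with the final batch. Hence,
\begin{equation}\label{EqG}
G_t(\pi)-1\le\des(s^t(\pi))\le G_t(\pi).
\end{equation}

\section{The Random Skyline}\label{SecRandom}

A bar that arrives late could conceivably acquire a long view by overtaking larger and larger bars. Our first task is to rule this out.

\begin{definition}
Let $0<2\eta\le\eps<1$. A sequence is \dfn{$(\eps,\eta)$-guarded} if for every $q\in\{\eps,\eps+\eta,\eps+2\eta,\ldots\}\cap[0,1]$, there is an index $j$ such that $0<q-x_j<\eps/2$ and $b_j>q-x_j+2\eta$.
\end{definition}

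\begin{lemma}\label{LemLate}
Suppose a sequence is $(\eps,\eta)$-guarded and satisfies $\Delta_m<\eta/2$ for all $m\ge y$. If $k>y$, then the view of bar $k$ always lies in $(x_k-\eps,x_k)$. When $x_k\ge\eps$, this remains true if extra points to the left of $0$ are inserted at arbitrary moments.
\end{lemma}

\begin{proof}
We may assume $x_k\ge\eps$. Choose $q$ in the grid with $q\le x_k<q+\eta$, and let $j$ be as in the definition. Then $0<x_k-x_j<\eps$ and $b_j>x_k-x_j+\eta$. We have $j\le y$, since otherwise the first $y$ points would miss an interval of length $b_j>2\eta$.

Let $m>k$, and suppose bar $k$ has not overtaken bar $j$ by step $m-1$. By \eqref{EqView},
\[h_k(m)\le1+(x_k-x_j+\eta/2)m<1+(b_j-\eta/2)m\le h_j(m).\]
By induction, bar $k$ never overtakes bar $j$. Extra points to the left of $0$ do not affect either bound.
\end{proof}

\begin{lemma}\label{LemGuard}
Fix $\eps\in(0,1)$. With probability at least $1-C_\eps y^{-1/6}$, the random sequence $X=(X_1,X_2,\ldots)$ satisfies the hypotheses of Lemma~\ref{LemLate} with $\eta=y^{-1/3}$.
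\end{lemma}

\begin{proof}
By enlarging $C_\eps$, we may assume $81\eta<\eps$. Fix a grid point $q$, and put $D_0=q$. For $r\ge1$, let $X_{j_r}$ be the first point to land in $(q-D_{r-1},q)$, and put $D_r=q-X_{j_r}$. The ratios $U_r=D_r/D_{r-1}$ are independent and uniform on $(0,1)$, and $b_{j_r}=D_{r-1}-D_r$. If $D_r<\eps/2$, $D_{r-1}>18\eta$, and $U_r<4/9$, then
\[b_{j_r}-D_r=(1-2U_r)D_{r-1}>2\eta,\]
so $j_r$ is a suitable index for $q$.

Let $r_0$ be the first index with $D_{r_0}<\eps/2$, and let $r_1$ be the first with $D_{r_1}\le18\eta$. If $q$ has no suitable index, then $U_r\ge4/9$ for $r_0\le r\le r_1$. In particular, $D_{r_0}\ge2\eps/9$. Since $\int_{4/9}^1u^{-3/2}\,du=1$, the products
\[\prod_{r_0<i\le r_0+r}U_i^{-3/2}\,\mathbf 1\{U_i\ge4/9\}\qquad(r\ge0)\]
form a nonnegative martingale with mean $1$. If $q$ has no suitable index, this martingale reaches the value $(D_{r_0}/D_{r_1})^{3/2}\ge(\eps/(81\eta))^{3/2}$. By the maximal inequality, that has probability at most $(81\eta/\eps)^{3/2}$. There are at most $1/\eta$ grid points, so $X$ is guarded except with probability $C_\eps\eta^{1/2}$.

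Finally, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} gives $\PP(\Delta_m\ge\eta/2)\le2e^{-m\eta^2/8}$. The sum of these bounds over $m\ge y$ is $O(y^{-1/6})$.
\end{proof}

\begin{proposition}\label{PropRates}
Almost surely, the view of each bar $k$ in the skyline of $X$ is eventually constant, and its eventual length $\ell_k>0$ satisfies $h_k(m)/m\to\ell_k$. Moreover, $\ell_k\to0$ as $k\to\infty$. If bar $a$ is the eventual blocker of bar $k$, then $\ell_a>\ell_k$.
\end{proposition}

\begin{proof}
The length of the view of bar $k$ increases to a limit $\ell_k\ge b_k>0$. Since $\Delta_m\to0$ almost surely, \eqref{EqView} gives $h_k(m)/m\to\ell_k$. By Lemmas~\ref{LemLate} and \ref{LemGuard}, for each $\eps$ there is almost surely a $y$ such that $\ell_j\le\eps$ for all $j>y$. Hence $\ell_k\to0$.

Given $k$, take $\eps<\ell_k$. For large $m$, all bars $j$ with $y<j\le m$ satisfy $h_j(m)\le1+(\eps+\Delta_m)m<h_k(m)$. So from some time on, any blocker of bar $k$ is one of the first $y$ bars. Since the view never shrinks, it is eventually constant.

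If bar $a$ is the eventual blocker, then $\ell_a\ge\ell_k=X_k-X_a$. Also, $\ell_a$ has the form $X_a$ or $X_a-X_j$. Almost surely, no number of either form equals $X_k-X_a$.
\end{proof}

Call a sequence \dfn{typical} if it satisfies $\Delta_m\to0$ and the conclusions of Proposition~\ref{PropRates}, and if for every $\eps\in\{1/2,1/3,\ldots\}$, it is $(\eps,\eta)$-guarded for some $\eta$. We have shown that $X$ is almost surely typical.

\section{The Scaling Limit}\label{SecLimit}

We will deduce Theorems~\ref{ThmA} and \ref{ThmB} from one deterministic statement. Let $\pi_n\in S_n$, where $n$ ranges over an infinite set. Write $x_{n,i}$, $\Delta_{n,m}$, and $h_{n,k}(m)$ for the points, discrepancies, and heights of $\pi_n$. We say $(\pi_n)$ \dfn{follows} $X$ if
\begin{equation}\label{EqFollow}
\lim_{n\to\infty}x_{n,i}=X_i\text{ for every }i\qquad\text{and}\qquad\lim_{y\to\infty}\limsup_{n\to\infty}\max_{y\le m\le n}\Delta_{n,m}=0.
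\end{equation}
The second condition implies that
\begin{equation}\label{EqRect}
\max_{m\le n}m\Delta_{n,m}=o(n).
\end{equation}

\begin{lemma}\label{LemHeights}
Suppose $(\pi_n)$ follows a typical sequence $X$.
\begin{enumerate}
\item[(a)] For each $k$, we have $\max_{k\le m\le n}|h_{n,k}(m)-\ell_km|=o(n)$.
\item[(b)] For each $\eps>0$, there is a $y$ such that for all large $n$, every bar $k>y$ of $\pi_n$ has final height less than $\eps n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being guarded is an open condition on finitely many points, so it passes from $X$ to $\pi_n$ for large $n$. Part (b) now follows from \eqref{EqFollow}, Lemma~\ref{LemLate}, and \eqref{EqView}.

For (a), let bar $a$ be the eventual blocker of bar $k$ in $X$, if there is one. Choose $m_0$ so that the views of these bars in $X$ do not change after step $m_0$. For any fixed $m_1>m_0$ and all large $n$, the skylines of $\pi_n$ and $X$ agree through step $m_1$. In particular, after step $m_0$, the two views in $\pi_n$ have lengths $\ell_k+o(1)$ and $\ell_a+o(1)$.

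We claim that for large $n$, the view of bar $k$ in $\pi_n$ does not change after step $m_0$. This is clear if there is no blocker. Otherwise, as long as bar $k$ has not overtaken bar $a$ by step $m-1$, \eqref{EqView} gives
\[h_{n,k}(m)\le1+(\ell_k+o(1)+\Delta_{n,m})m\quad\text{and}\quad h_{n,a}(m)\ge(\ell_a-o(1)-\Delta_{n,m})m-m_0.\]
Since $\ell_a>\ell_k$, we can use \eqref{EqFollow} to choose $m_1$ so that, for large $n$, the first bound is less than the second whenever $m_1\le m\le n$. This proves the claim. Part (a) now follows from \eqref{EqView} and \eqref{EqRect}.
\end{proof}

\begin{theorem}\label{ThmFollow}
Suppose $(\pi_n)$ follows a typical sequence $X$. Let $P_{n,t}(i)$ be the position of the $i$th largest entry in $s^t(\pi_n)$, divided by $n$. Then, uniformly in $\tau\in[0,1]$,
\[\frac1n\sum_{i=1}^n\left|P_{n,\lfloor\tau n\rfloor}(i)-\Phi_\tau(x_{n,i},i/n)\right|\to0\qquad\text{and}\qquad\dist\left(\mu[s^{\lfloor\tau n\rfloor}(\pi_n)],\mu_\tau\right)\to0.\]
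If $t/n\to\tau>0$ and $\tau\notin\{\ell_1,\ell_2,\ldots\}$, then $\des(s^t(\pi_n))=G_t(\pi_n)=N(\tau)$ for all large $n$.
\end{theorem}

\begin{proof}
Let $\nu_n$ be the empirical measure of the points $(x_{n,i},i/n)$. By \eqref{EqRect}, it converges to Lebesgue measure uniformly on axis-parallel rectangles. In the first two steps below, $t=\lfloor\tau n\rfloor$.

\smallskip
\noindent{\bf Large times.} Fix $\tau_0>0$, and let $\tau\ge\tau_0$. All estimates in this step are uniform in $\tau$. Choose $y$ so that every $k>y$ satisfies $\ell_k<\tau_0$ and, for large $n$, $h_{n,k}(n)<\tau_0n/2$. Only the first $y$ bars can be destinations.

Let $k\le y<i$. By Lemma~\ref{LemHeights}(a), the conditions $h_{n,k}(i-1)\ge t$ and $(i/n)\ell_k>\tau$ are equivalent unless $i/n$ is within $o(1)$ of $\tau/\ell_k$. The conditions $x_{n,k}>x_{n,i}$ and $X_k>x_{n,i}$ are equivalent unless $x_{n,i}$ is within $o(1)$ of $X_k$. Thus, for all but $o(n)$ indices $i$, the destination of $i$ and the number $\theta_\tau(x_{n,i},i/n)$ correspond to the same bar, or both equal $1$.

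By Theorem~\ref{ThmSkyline}, for these indices, $P_{n,t}(i)$ is within $o(1)$ of the $\nu_n$-measure of the set of points preceding $(x_{n,i},i/n)$. That set is a union of a bounded number of rectangles, so its $\nu_n$-measure is $\Phi_\tau(x_{n,i},i/n)+o(1)$. This gives the first limit.

The lines $x=X_k$ and $u=\tau/\ell_k$ with $k\le y$ cut the square into a bounded number of rectangles. On each of them, $\Phi_\tau$ is a $1$-Lipschitz function of $u$ alone. So the image of $\nu_n$ under $(x,u)\mapsto(\Phi_\tau(x,u),1-u)$ is within distance $o(1)$ of $\mu_\tau$. Together with the first limit, this gives the second.

\smallskip
\noindent{\bf Small times.} Given $\eps>0$, choose $K$ so that $X_1,\ldots,X_K$ meet every subinterval of $(0,1)$ of length $\eps$. Choose $\tau_0<\eps\min_{k\le K}\ell_k$. If $0<\tau\le\tau_0$ and $u\ge\eps$, then $\theta_\tau(x,u)\le x+\eps$. Similarly, by Lemma~\ref{LemHeights}(a), if $n$ is large, $1\le t\le\tau_0n$, and $i\ge\eps n$, then the destination of $i$ is at most $x_{n,i}+2\eps$.

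In either setting, two points with second coordinates at least $\eps$ keep their order if their first coordinates differ by more than $2\eps$. Hence,
\[|\Phi_\tau(x,u)-x|\le3\eps\quad(u\ge\eps)\qquad\text{and}\qquad|P_{n,t}(i)-x_{n,i}|\le3\eps+o(1)\quad(i\ge\eps n).\]
These bounds also hold when $\tau=0$ or $t=0$. Both quantities in the theorem are therefore at most $C\eps+o(1)$ for $\tau\le\tau_0$. Since $\eps$ is arbitrary, uniform convergence follows.

\smallskip
\noindent{\bf Descents.} Suppose $t/n\to\tau>0$ and $\tau\notin\{\ell_1,\ell_2,\ldots\}$. By Lemma~\ref{LemHeights}, for large $n$ the tall bars are exactly the bars $k$ with $\ell_k>\tau$, and they all reach height $t+1$ before step $u_0n$ for some fixed $u_0<1$. After that step, each entry joins the batch of the first tall bar on its right, or the final batch if there is none. By \eqref{EqRect}, every one of these batches receives such an entry. So each nonempty batch other than the final one ends with an entry that arrived before step $u_0n$, and the next nonempty batch begins with an entry that arrived later. All $N(\tau)$ junctions are descents.
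\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The points of $\sigma_n$ satisfy $|x_{n,i}-X_i|\le\Delta_n+1/n$, so $(\sigma_n)$ almost surely follows $X$. A fixed $\tau$ almost surely differs from every $\ell_k$. Theorem~\ref{ThmFollow} now gives both convergence statements. The path $\tau\mapsto\mu_\tau$ is continuous at $0$ by the small-time estimate above. It is continuous at $\tau>0$ because the finitely many lines $u=\tau/\ell_k$ that determine $\theta_\tau$ move continuously.

Fix $\tau>0$. The function $\theta_\tau$ takes the value $1$ and the values $X_k$ with $\ell_k>\tau$. For such a value $a$, let $w_a(u)$ be the length of $\{x:\theta_\tau(x,u)=a\}$. If $a=X_k$, then $w_a$ vanishes for $u\le\tau/\ell_k$ and is a positive, weakly decreasing step function for $u>\tau/\ell_k$. If $a=1$, then $w_a$ is such a function on all of $(0,1]$. On the set where $\theta_\tau=a$, we have
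\[\Phi_\tau(x,u)=\operatorname{area}\{\theta_\tau<a\}+\int_u^1w_a(v)\,dv.\]
This is an increasing, convex, piecewise linear function of the height $1-u$. Its inverse describes the arc corresponding to $a$.
\end{proof}

\section{Troupes}\label{SecTroupes}

Consider binary plane trees whose vertices are colored from a fixed finite set that includes black. To \dfn{insert} a nonempty tree $T_2$ into a tree $T_1$ at a vertex $v$, put a new black vertex in the place of $v$. Give it the subtree rooted at $v$ as its left subtree and $T_2$ as its right subtree. A \dfn{troupe} \cite{Troupes} is a set ${\bf T}$ of colored trees in which every vertex with two children is black, and which contains the result of an insertion if and only if it contains both $T_1$ and $T_2$.

Let ${\bf T}_n$ be the set of $n$-vertex trees in ${\bf T}$. A \dfn{decreasing tree} is a tree labeled so that labels decrease away from the root, and its \dfn{skeleton} is the underlying colored tree. Its \dfn{in-order reading} lists the left subtree, the root, and the right subtree, recursively. Let $d_n$ be the number of decreasing trees with labels $1,\ldots,n$ and skeleton in ${\bf T}$. We need two facts.

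First, consider insertion at the root. For $1\le i\le n-2$, it shows that the number of these trees whose root has subtrees of sizes $i$ and $n-1-i$ is
\begin{equation}\label{EqSplit}
\binom{n-1}{i}d_id_{n-1-i}.
\end{equation}

Second, Defant proved that the free cumulants $-|{\bf T}_{n-1}|$ correspond to the classical cumulants $-d_{n-1}$ \cite[Theorem~6.1]{Troupes}. Explicitly, if $\NC(n)$ is the set of noncrossing partitions of $\{1,\ldots,n\}$ and
\[F(z)=1+\sum_{n\ge1}\frac{z^n}{n!}\sum_{\eta\in\NC(n)}\prod_{B\in\eta}\left(-|{\bf T}_{|B|-1}|\right),\qquad\text{then}\qquad\sum_{n\ge0}d_n\frac{z^n}{n!}=-\frac{F'(z)}{F(z)}.\]
The function $F$ is entire because $|{\bf T}_n|$ and $|\NC(n)|$ grow at most exponentially.

\begin{lemma}\label{LemTroupe}
Suppose ${\bf T}$ contains a nonempty tree. There are a real number $\rho>0$ and an integer $p\ge1$ such that, for $n\ge1$, we have $d_n=0$ unless $p$ divides $n+1$. Along the integers $n$ for which $p$ divides $n+1$, we have $d_n\sim p\,n!\,\rho^{-n-1}$.
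\end{lemma}

\begin{proof}
Let $D(z)=\sum_{n\ge1}d_nz^n/n!$. By \eqref{EqSplit}, we have $D'\ge D^2$ coefficientwise. Since $D\neq0$, its radius of convergence $\rho$ is finite. By Pringsheim's theorem, $\rho$ is a zero of $F$. If its multiplicity is $r$, then $D(z)\sim r/(\rho-z)$ and $D'(z)\sim r/(\rho-z)^2$ as $z\uparrow\rho$. Hence $r\ge r^2$, so $r=1$.

For $|\omega|=1$, let $\mult(\omega)$ be the multiplicity of $\rho/\omega$ as a zero of $F$. The nonnegative numbers $a_n=\rho^nd_{n-1}/(n-1)!$ satisfy
\[a_n=\sum_\omega\mult(\omega)\,\omega^n+O(\beta^n)\]
for some $\beta<1$. Therefore, the Ces\`aro mean of $a_n|1-\omega^n|^2$ is $2-2\mult(\omega)$. It follows that $\mult(\omega)\le1$. Since
\[|1-(\omega\omega')^n|^2\le2|1-\omega^n|^2+2|1-\omega'^{\,n}|^2,\]
the finite set of $\omega$ with $\mult(\omega)=1$ is closed under multiplication. It is thus the group of $p$th roots of unity for some $p$. So $a_n\to p$ along the multiples of $p$, and $a_n$ is exponentially small elsewhere.

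Finally, suppose $i\ge1$ and $d_i>0$. By \eqref{EqSplit}, we have $a_{i+j+2}\ge a_{i+1}a_{j+1}/(i+j+1)$ for $j\ge1$. Taking $j+1$ to be a large multiple of $p$ shows that $p$ divides $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By \eqref{EqSplit} and Lemma~\ref{LemTroupe}, the root has two children and a left subtree of size $i$ with probability $(p+o(1))/n$. This holds uniformly over $i\in[\eps n,(1-\eps)n]$ with $p\mid i+1$, for any fixed $\eps>0$. So the root has two children with probability $1-o(1)$, and $x_{n,1}$ is asymptotically uniform. Given $i$, the labels are divided between the two subtrees uniformly at random, and the standardized subtrees are independent and uniform.

We can iterate this. Fix $K$. With probability $1-o(1)$, the $K$ largest vertices all have two children. Given the arrangement of these vertices and the sizes of the $K+1$ subtrees hanging from them, the standardized subtrees are independent and uniform, and the remaining labels are divided among them uniformly. The next largest label is the root of a subtree chosen with probability proportional to its size. By induction, $(x_{n,1},\ldots,x_{n,K})$ converges in distribution to $(X_1,\ldots,X_K)$.

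Let $e_{n,y}=\max_{y\le m\le n}\Delta_{n,m}$. Given $\eta>0$, choose $K$ so that, with probability at least $1-\eta$, the points $X_1,\ldots,X_K$ cut $(0,1)$ into pieces shorter than $\eta$. Condition as in the previous paragraph. The next $m-K$ labels are assigned to the subtrees by sampling without replacement. By Hoeffding's inequality \cite{Hoeffding}, except with probability $2Ke^{-2\eta^2(m-K)}$, the proportion of them to the left of $x_{n,k}$ is within $\eta+o(1)$ of $x_{n,k}$ for every $k\le K$. Summing over $m\ge y$ gives
\[\lim_{y\to\infty}\limsup_{n\to\infty}\PP(e_{n,y}>8\eta)\le\eta.\]

The arrays $((x_{n,i})_{i\ge1},(e_{n,y})_{y\ge1})$, padded with zeros, take values in a compact metric space. So every subsequence has a further subsequence that converges in distribution. By the above, the limit has the form $(X,(e_y)_{y\ge1})$, where $e_y\downarrow0$ almost surely. Skorokhod's representation theorem gives a coupling in which \eqref{EqFollow} holds almost surely along this subsequence. Theorem~\ref{ThmFollow} completes the proof.
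\end{proof}

\section{Descents After $o(n)$ Passes}\label{SecDescents}

We will show that $G_t$ is nearly additive under concatenation, with an error controlled by the length measured in units of $t$. In this section, we name bars by their positions, and intervals are intervals of positions.

\subsection{Shields}
Let $j<q$ be positions of $\pi$. Let $J$ be the longest interval ending at $j-1$ whose entries are all less than $\pi_j$; it may be empty. We say $j$ \dfn{shields} $q$ if $\pi_j>\pi_p$ for all $p\in(j,q]$ and
\[\#\{p\in(j,q]:\pi_p\ge v\}\le1+\#\{p\in J:\pi_p\ge v\}\qquad\text{for every }v.\]
If $j$ shields $q$, then it shields every position in $(j,q]$. A shield within a factor of $\pi$ is also a shield in $\pi$.

\begin{lemma}\label{LemShield}
If $j$ shields $q$, then no bar in $(j,q]$ is ever taller than bar $j$. For each $p\in(j,q]$, the value of $\xi_p(\pi)$ is the same as when it is computed in the factor $\pi_{j+1}\cdots\pi_q$.
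\end{lemma}

\begin{proof}
Bar $j$ is placed before the bars in $(j,q]$, and every entry of $J$ raises it. As long as no bar in $(j,q]$ has been taller than bar $j$, no entry to the left of $j$ has seen those bars. Their heights are then at most the number of entries of $(j,q]$ inserted so far, which is at most the height of bar $j$. The first claim follows by induction.

Consequently, the bars in $(j,q]$ have the same heights and batches as in the factor. It remains to consider the first tall bar $p\in(j,q]$, for which $\xi_p=1$ in the factor. In $\pi$, the preceding tall bar is $j$, and it reaches height $t+1$ no later than bar $p$. So its batch ends with an entry larger than every entry in the batch of $p$. Thus $\xi_p(\pi)=1$.
\end{proof}

Suppose the largest entry of a uniformly random permutation in $S_n$ is conditioned to have $r$ entries on its right. Whether it shields $n$ depends only on which entries lie on each side of it. For $2\le r\le n/2$, the reflection principle shows that it fails to shield $n$ with probability
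\[\binom{n-1}{r-2}\Big/\binom{n-1}{r}=\frac{r(r-1)}{(n-r)(n-r+1)}.\]
Hence, for every $r\ge1$, the probability of failure is at most $\psi(r/n)$, where
\begin{equation}\label{EqBallot}
\psi(x)=\min\{1,x^2/(1-x)^2\}.
\end{equation}

\begin{lemma}\label{LemNoShield}
Fix $\alpha\in(0,1)$. For $1\le L\le n$, the probability that no position $j\le n-L$ shields $n$ in $\sigma_n$ is at most $C_\alpha(L/n)^\alpha$.
\end{lemma}

\begin{proof}
Fix $L$, and call this probability $Q_n$. The relative order of the entries to the right of the largest entry is independent of whether the largest entry shields $n$. Conditioning on their number gives
\[Q_n\le\frac Ln+\frac1n\sum_{r=L}^{n-1}\psi(r/n)Q_r.\]
We have
\[\int_0^1\frac{\psi(x)}{x}\,dx=\int_0^{1/2}\frac{x\,dx}{(1-x)^2}+\int_{1/2}^1\frac{dx}{x}=(1-\log2)+\log2=1.\]
Therefore, the bounded continuous function $\psi(x)x^{-\alpha}$ has integral less than $1$. Choose $\beta<1$ and $n_0$ so that $\frac1n\sum_{r=1}^{n-1}\psi(r/n)(r/n)^{-\alpha}\le\beta$ for all $n\ge n_0$. The lemma follows by induction on $n$ with $C_\alpha=\max\{n_0,1/(1-\beta)\}$.
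\end{proof}

Cut a permutation into consecutive \dfn{cells} of length $L$, where the last cell may be shorter. A cell is \dfn{exposed} if no position in an earlier cell shields its last position.

\begin{lemma}\label{LemExposed}
Let $Z$ be the number of exposed cells in a uniformly random permutation with at most $M$ cells. For all $k\ge1$ and $\kappa\in(0,1)$, we have $\|Z\|_k\le C_{k,\kappa}M^\kappa$, uniformly in $L$.
\end{lemma}

\begin{proof}
A short last cell contributes at most $1$, so we may assume all cells have length $L$. Let $0=r_0<r_1<\cdots<r_k$. If cell $r_i$ is exposed, then it is also exposed in the factor formed by cells $r_{i-1}+1,\ldots,r_i$. These factors have independent relative orders. By Lemma~\ref{LemNoShield} with $\alpha=1-\kappa$, the probability that cells $r_1,\ldots,r_k$ are all exposed is at most $\prod_iC_\alpha(r_i-r_{i-1})^{-\alpha}$. Summing gives $\E\binom Zk\le(CM^\kappa)^k$ for every $k$, where $C$ depends only on $\kappa$.
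\end{proof}

\subsection{Near-Additivity}

\begin{lemma}\label{LemTall}
Let $Y$ be the number of tall bars in a given interval of at most $t$ positions of $\sigma_n$. Then $\|Y\|_k\le C_k$ for every $k\ge1$.
\end{lemma}

\begin{proof}
A tall bar has at least $t$ entries in its final view, so it overtakes the $t$ bars immediately preceding it. In particular, there are no tall bars in the first $t$ positions. Since heights depend only on entries to the left, we may extend the permutation on the right and assume that the interval is $I=(a,a+t]$ with $a\ge t$. Let $W=(a-t,a+t]$, and let $y$ be a positive integer.

We claim that, except with probability $Cy^{-1/6}$, all tall bars in $I$ are among the $y$ largest entries of $W$. We may assume $y<2t$. Generate the relative order of $W$ from $X_1,\ldots,X_{2t}$, and regard the entries before $W$ as extra points to the left of $0$. Suppose the event in Lemma~\ref{LemGuard} holds with $\eps=1/4$. Then $\Delta_{2t}<1/16$, so the points corresponding to $I$ exceed $1/4$. By Lemma~\ref{LemLate}, a bar in $I$ that is not among the $y$ largest has at most $(1/4+1/16)\cdot2t<t$ entries in its view. It is therefore not tall, which proves the claim.

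Now cut the factor on $I$ into at most $y^3$ cells of length $L=\lceil t/y^3\rceil$. By Lemma~\ref{LemShield} and the first sentence of this proof, only its exposed cells can contain tall bars. The probability that two of the $y$ largest entries of $W$ lie in the same cell is at most $\binom y2(L-1)/(2t-1)\le1/y$. Hence, except with probability $Cy^{-1/6}$, the number $Y$ is at most the number $Z$ of exposed cells.

Given positive integers $r$ and $A$, take $y=r^A$. Lemma~\ref{LemExposed}, with $\kappa=1/(6A)$, gives $\|Z\|_A\le C_Ar^{1/2}$. Thus,
\[\PP(Y>r)\le Cr^{-A/6}+C_Ar^{-A/2}.\]
Since $A$ is arbitrary, all moments of $Y$ are bounded.
\end{proof}

\begin{proposition}\label{PropAdd}
Let $ww'$ be a uniformly random permutation cut at a fixed place. If $w'$ has length at most $Mt$, where $M\ge1$, then
\[\|G_t(ww')-G_t(w)-G_t(w')\|_2\le CM^{1/4}.\]
\end{proposition}

\begin{proof}
Cut $w'$ into at most $2M$ cells of length $t$, and let $Z$ be the number of exposed cells. Positions in $w$ contribute equally to $G_t(ww')$ and $G_t(w)$. By Lemma~\ref{LemShield}, positions in unexposed cells contribute equally to $G_t(ww')$ and $G_t(w')$. The difference is therefore at most $ZY$ in absolute value, where $Y$ is the largest number of tall bars in one cell, computed in either $ww'$ or $w'$. Lemma~\ref{LemExposed} gives $\|Z\|_4\le CM^{1/8}$, and Lemma~\ref{LemTall} gives $\|Y\|_4\le\|Y\|_8\le CM^{1/8}$. Apply the Cauchy--Schwarz inequality.
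\end{proof}

\subsection{A Lower Bound for the Variance}

\begin{proposition}\label{PropLower}
The mean and the variance of $G_t(\sigma_n)$ are both at least $c\lfloor n/(40t)\rfloor$.
\end{proposition}

\begin{proof}
Let $\mathcal M_t=\{t+2\}$ if $t\le7$, and let $\mathcal M_t$ be the set of integers in $[5t/4,3t/2]$ if $t\ge8$. Then $\mathcal M_t\subseteq(t,3t]$ and $|\mathcal M_t|\ge t/8$. We first show that
\begin{equation}\label{EqSeed}
\Var(\des(s^t(\sigma_m)))\ge c\qquad\text{for all }m\in\mathcal M_t.
\end{equation}
Suppose the largest entry of $\sigma_m$ is in a position greater than $t$, and the smallest entry is to its right. Then the largest entry has a nonempty batch that precedes the smallest entry, so $s^t(\sigma_m)$ has a descent. This event has probability $\binom{m-t}2/(m(m-1))\ge c$.

On the other hand, suppose $t\ge8$, and suppose the largest entry is in a position $j\in[9t/10,t]$ and shields $m$. Its final height is $j$, and no bar is taller, so $s^t(\sigma_m)$ is increasing. By \eqref{EqBallot}, this event has probability at least $\frac1{15}(1-\frac49)$. For $t\le7$, we use instead the event that $\sigma_m$ is increasing. This proves \eqref{EqSeed}.

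Now consider $\lfloor n/(40t)\rfloor$ disjoint factors of $\sigma_n$ of length $40t$. Write each as $w_0\,a\,w\,a'\,w_1$, when possible, where $a$ is its largest entry and $a'$ is its largest entry to the right of $a$. Call the factor \dfn{good} if, within the factor, the position of $a$ lies in $(32t,36t]$ and shields the last position, and the length of $w$ lies in $\mathcal M_t$. Each factor is good with probability at least $\frac1{10}\cdot\frac{15}{16}\cdot\frac1{64}$. Rearranging $w$ does not affect goodness. Condition on everything except the order of the entries within the word $w$ of each good factor. These orders are then independent and uniform.

By Lemma~\ref{LemShield}, the positions of $wa'$ contribute $G_t(wa')$ to $G_t(\sigma_n)$. In the permutation $wa'$, the final batch consists of the $t$ largest entries, so it does not begin an ascending run. Since $s^t(wa')=s^t(w)a'$, we have
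\[G_t(wa')=1+\des(s^t(w)).\]
The contributions of all other positions are unaffected by the order of $w$. This is clear for positions to the left of $w$. For positions to the right of $a'$, note that the bar of $a'$ is always taller than every bar of $w$. The order of $w$ therefore affects neither the heights of the bar of $a'$ and the bars to its right, nor the batches of the bars to its right. The bar of $a'$ is tall, and the largest entry of its batch is also unaffected. These data determine the remaining values $\xi_p$.

Conditionally, then, $G_t(\sigma_n)$ is a nonnegative constant plus one independent summand $1+\des(s^t(w))$ for each good factor. Both bounds follow from this and \eqref{EqSeed}.
\end{proof}

\subsection{The Central Limit Theorem}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
By \eqref{EqG}, it suffices to prove the theorem with $G_t(\sigma_n)$ in place of $Y_n$. Let $t\le B\le n$, and put $M=B/t$. Cut $\sigma_n$ into $Q=\lceil n/B\rceil$ blocks of length $B$, where the last may be shorter. Let $G^{(1)},\ldots,G^{(Q)}$ be the values of $G_t$ on these blocks. They are independent, and $\|G^{(i)}\|_4\le CM$ by Lemma~\ref{LemTall}.

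Reassemble $\sigma_n$ by joining adjacent pairs of blocks, then adjacent pairs of the results, and so on. In round $r\ge0$, there are at most $Q2^{-r}$ joins. They involve disjoint factors, so their errors are independent. By Proposition~\ref{PropAdd}, each error has $L^2$ norm at most $C(2^rM)^{1/4}$. Summing over the rounds, we obtain
\begin{equation}\label{EqBlocks}
G_t(\sigma_n)=\sum_{i=1}^QG^{(i)}+R,\qquad|\E(R)|\le CQM^{1/4},\qquad\Var(R)^{1/2}\le CQ^{1/2}M^{1/4}.
\end{equation}

Put $f(t,n)=\frac tn\E(G_t(\sigma_n))$ and $g(t,n)=\left(\frac tn\Var(G_t(\sigma_n))\right)^{1/2}$. By \eqref{EqBlocks},
\[|f(t,n)-f(t,B)|\le CM^{-3/4}+CM\frac tn,\qquad|g(t,n)-g(t,B)|\le CM^{-1/4}+CM\sqrt{\frac tn}.\]
For fixed $t$, it follows that $f(t,n)$ and $g(t,n)$ converge as $n\to\infty$. Define $\delta_t$ and $v_t$ so that the limits are $t\delta_t$ and $\sqrt{tv_t}$. Then
\begin{equation}\label{EqRate}
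|t\delta_t-f(t,B)|\le C(t/B)^{3/4}\qquad\text{and}\qquad|\sqrt{tv_t}-g(t,B)|\le C(t/B)^{1/4}
\end{equation}
for all $B\ge t$. Proposition~\ref{PropLower} shows that $t\delta_t\ge c$ and $tv_t\ge c$. Taking $B=n$ in \eqref{EqRate} gives the asserted asymptotics for the mean and variance whenever $t/n\to0$.

Next, fix $\tau\in(0,1)$, put $B=\lceil t/\tau\rceil$, and let $t\to\infty$. By Theorem~\ref{ThmFollow}, $G_t(\sigma_B)$ converges almost surely to $N(\tau)$. It is bounded in $L^4$ by Lemma~\ref{LemTall}. Thus $f(t,B)\to\tau\E(N(\tau))$ and $g(t,B)^2\to\tau\Var(N(\tau))$. By \eqref{EqRate}, every limit point of $t\delta_t$ is within $C\tau^{3/4}$ of $\tau\E(N(\tau))$, and similarly for the standard deviations. Letting $\tau\to0$ shows that the four limits in the theorem exist, are finite, and agree as claimed. They are positive because $t\delta_t\ge c$ and $tv_t\ge c$.

Finally, fix an integer $M\ge40$, put $B=Mt$, and suppose $t/n\to0$. Then $Q\to\infty$. The variables $G^{(i)}$ have bounded fourth moments, and all but possibly the last have variance at least $c$. By Lyapunov's theorem, their standardized sum converges to a standard normal variable. By \eqref{EqBlocks} and Proposition~\ref{PropLower}, the standard deviation of $R$ is at most $CM^{-1/4}$ times that of $G_t(\sigma_n)$. So the standardizations of $G_t(\sigma_n)$ and $\sum_iG^{(i)}$ are within $CM^{-1/4}$ of each other in $L^2$. Letting $M\to\infty$ completes the proof.
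\end{proof}

\section{Concluding Remarks and Open Problems}\label{SecConclusion}

The limit in Theorem~\ref{ThmA} is a concrete function of the sequence $X$, but we have not found its distribution in closed form. Among the constants in Theorem~\ref{ThmC}, we know the exact values only of $\delta_1=3-e$ and $v_1=2+2e-e^2$, which come from \cite{Troupes}.

\begin{question}
Is there a formula for the joint distribution of the rates $\ell_k$? What is $\lim_{t\to\infty}t\delta_t$?
\end{question}

Our proof of Theorem~\ref{ThmC} uses the independence of disjoint factors of a uniformly random permutation, so it does not apply directly to other troupes. Theorem~\ref{ThmB} suggests that the constants should nevertheless become universal as $t$ grows.

\begin{question}
Does Theorem~\ref{ThmC} hold for every troupe, with the same limits of $t\delta_t$ and $tv_t$?
\end{question}

Defant also conjectured that the polynomial $\sum_{\sigma\in S_n}x^{\des(s(\sigma))}$ has only real roots \cite[Conjecture~7.13]{Troupes}. Our methods do not decide this conjecture. It would be interesting to know whether the analogous polynomials for $s^t$ are real-rooted.

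\end{document}
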